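\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The Rickman-Picard Theorem by a Closest-Pair Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Rickman-Picard theorem for quasiregular maps from a Harnack
inequality, which we prove directly, and an elementary packing lemma for
closed sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Picard's theorem, a meromorphic function on the plane that misses three
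points of the Riemann sphere is constant. In 1980 Rickman \cite{Ri1}
extended this to quasiregular maps in every dimension, with three replaced
by a number depending on the dimension and the distortion. He worked with
moduli of path families. Potential-theoretic proofs were later found by
Eremenko and Lewis \cite{EL}, by Lewis \cite{Le}, and by Bonk and
Poggi-Corradini \cite{BP}. We begin with the definition needed to state the
result.

Let $n\ge 2$ and $K\ge 1$, let $\Om\sub\R^n$ be a domain, and let $N$ be
either $\R^n$ or the unit sphere $\St^n\sub\R^{n+1}$, with the usual metric
and orientation. A continuous map $f\colon\Om\to N$ of Sobolev class
$W^{1,n}_{loc}$ is $K$-\emph{quasiregular} if
\[
 \|Df\|^n\le KJ_f\quad\text{almost everywhere in }\Om,
\]
where $\|Df\|$ is the operator norm and $J_f$ the determinant of the
differential.

\begin{theorem}\label{thm:main}
There is a number $q_0=q_0(n,K)<\infty$ such that every non-constant
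$K$-quasiregular map $f\colon\R^n\to\St^n$ omits at most $q_0$ points.
\end{theorem}

For $n\ge3$ the dependence on $K$ cannot be removed, as examples of Rickman
\cite{Ri2} and of Drasin and Pankka \cite{DP} show.

Each of the four proofs mentioned above measures the growth of $f$ on balls,
either by a mass or by a supremum. It then selects a ball on which this
quantity is large and increases by a bounded factor when the ball is
enlarged, and carries out its main estimates there. The extensions of the
theorem in \cite{KO,KZ} follow the same plan. The proof given here needs
neither a measure of growth nor such a doubling ball. We fix one small
neighborhood of each omitted value and look only at the mutual position of
the preimages.

The paper is self-contained up to standard facts on Sobolev functions. About
quasiregular maps we use only the definition; in particular, we do not need
to know that they are open or discrete.

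\section{Synopsis}\label{sec:synopsis}

Suppose that $f$ omits the distinct points $a_1,\dots,a_q\in\St^n$. For a
small $\eps>0$ we consider the pairwise disjoint closed sets
\begin{equation}\label{eq:Ek}
 E_k=\{x\in\R^n:|f(x)-a_k|\le\eps\},\qquad k=1,\dots,q.
\end{equation}
Our main observation is that wherever two of these sets come close to each
other, all the others are nearby (Lemma~\ref{lem:two}). Only a bounded
number of sets can behave in this way. In the precise statement, $B(x,r)$
is the open ball with center $x$ and radius $r$.

\begin{lemma}[Packing Lemma]\label{lem:pack}
Let $\lambda\ge1$ and $q\ge2$, and let $E_1,\dots,E_q\sub\R^n$ be non-empty,
closed, and pairwise disjoint. Suppose that whenever $x\in E_i$ and
$y\in E_j$ with $i\ne j$, we have
\begin{equation}\label{eq:near}
 B(x,\lambda|x-y|)\cap E_k\ne\emptyset\quad\text{for all }k=1,\dots,q.
\end{equation}
Then $q\le(4\lambda+1)^n$.
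\end{lemma}

This is proved in Section~\ref{sec:proof} by applying \eqref{eq:near} to a
pair $x,y$ that is nearly the closest one in its vicinity.

To see why the sets \eqref{eq:Ek} satisfy \eqref{eq:near}, put
$L=\log(1/\eps)$ and consider
\[
 u=L+\log\frac{2\,|f-a_k|}{|f-a_i|}.
\]
This function is finite because $a_i$ is omitted, and it is positive outside
$E_k$. Up to errors that stay bounded as $\eps\to0$, it equals $2L$ on $E_i$
and is at most $L$ on $E_j$. But if $u$ is positive on $B(x,\lambda|x-y|)$
with $\lambda=\lambda(n,K)$ large, then Harnack's inequality gives
$u(x)\le\frac32u(y)$. Hence this ball has to meet $E_k$. The position of the
omitted values affects the choice of $\eps$, but not that of $\lambda$.

The closest earlier work is that of Lewis \cite{Le}, who showed that
Harnack's inequality for the functions $\log|f-a_k|$ is enough to prove
Theorem~\ref{thm:main}; see also the account in \cite{Er}. We take this idea
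from him. His proof goes through a selection lemma, itself a consequence of
Harnack's inequality, which gives a ball centered at a zero of such a
function on which the supremum is large and doubling. The $q$ functions are
then compared near that ball. Here both stages are replaced by the
comparison of two values of $u$ and by Lemma~\ref{lem:pack}, which involves
no functions at all. The general idea of bounding $q$ by crowding disjoint
sets into one ball is present in \cite{Le} and \cite{BP}. Our choice of the
pair $x,y$ by a penalized minimum is a familiar device, as in Ekeland's
principle \cite{Ek}.

Harnack's inequality is avoided in \cite{BP}, but the case we need costs
little. Section~\ref{sec:log} derives it from a divergence identity, a
maximum principle, a Caccioppoli inequality, and the Sobolev inequality on
spheres. Versions of all four are also used in \cite{BP}. The other
ingredients of that paper are not needed here: the auxiliary potential, the
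two-sided estimates for Riesz measures, the capacity estimate, the proof
that the pulled-back volume is infinite, and Rickman's Hunting Lemma. We do
not try to optimize constants. Our argument gives $q_0\le\exp(C(n)K^n)$,
while tracking the constants in \cite{BP} would give a better dependence
on~$K$.

\section{The function $\log|g|$}\label{sec:log}

The results of this section are known, and we include proofs for
completeness. The equation for $\log|g|$ is due to Reshetnyak (see
\cite{Re}). For Harnack's inequality in the borderline case, where the
exponent equals the dimension, see Granlund \cite{Gr}; the use of
oscillation on spheres goes back to Gehring \cite{Ge}. As in \cite{KO}, we
work with the distortion inequality directly and do not introduce
$\mathcal A$-harmonic functions.

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$, and
$\osc_Eh=\sup_Eh-\inf_Eh$. Integrals are taken with respect to Lebesgue
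measure, or surface measure $\sigma$ where indicated. The adjugate of an
$n\times n$-matrix $A$ is denoted by $\adj A$. It satisfies
$A\adj A=(\det A)I_n$ and, by the singular value decomposition,
$\|\adj A\|\le\|A\|^{n-1}$.

Throughout this section, $g\colon\Om\to\R^n$ is a $K$-quasiregular map with
$|g|>1$ on $\Om$. We set
\[
 u=\log|g|,\qquad \rho=\frac{\|Dg\|}{|g|},\qquad
 X=\frac{(\adj Dg)\,g}{|g|^n}.
\]
Then $u$ is a positive continuous function in $W^{1,n}_{loc}(\Om)$ with
$\nabla u=(Dg)^tg/|g|^2$. Hence, almost everywhere,
\begin{equation}\label{eq:pointwise}
 |\nabla u|\le\rho,\qquad |X|\le\rho^{n-1},\qquad
 X\cdot\nabla u=\frac{J_g}{|g|^n}\ge\frac{\rho^n}{K}.
\end{equation}

\begin{lemma}\label{lem:div}
If $\varphi\in W^{1,n}(\Om)$ has compact support in $\Om$, then
$\int X\cdot\nabla\varphi=0$.
\end{lemma}

\begin{proof}
We have $X=(\adj Dg)(V\circ g)$, where the vector field $V(y)=y/|y|^n$ is
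divergence free on $\R^n\setminus\{0\}$. If $h$ is any smooth map into
$\R^n\setminus\{0\}$, then the columns of $\adj Dh$ are divergence free
(Piola's identity), and so
\[
 \diver\bigl[(\adj Dh)(V\circ h)\bigr]
 =\tr\bigl[(\adj Dh)(DV\circ h)Dh\bigr]=J_h\,(\diver V)\circ h=0.
\]
Thus the asserted identity holds with $h$ in place of $g$. On a neighborhood
of the support of $\varphi$, the mollifications $h_m$ of $g$ converge to $g$
uniformly and in $W^{1,n}$. There they have no zeros for large $m$, and
$(\adj Dh_m)(V\circ h_m)\to X$ in $L^{n/(n-1)}$. So we may pass to the
limit.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
If $B$ is a ball with $\overline B\sub\Om$, then the maximum and the minimum
of $u$ on $\overline B$ are attained on $\partial B$.
\end{lemma}

\begin{proof}
Let $M>\max_{\partial B}u$. Define $\varphi=\max\{u-M,0\}$ on $B$ and
$\varphi=0$ elsewhere. Then $\varphi\in W^{1,n}(\Om)$ has compact support in
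$B$, and at almost every point $\nabla\varphi$ equals $\nabla u$ or $0$. By
\eqref{eq:pointwise} and Lemma~\ref{lem:div},
\[
 \int|\nabla\varphi|^n\le K\int X\cdot\nabla\varphi=0.
\]
Hence $\varphi=0$, and so $u\le M$ on $B$. For the minimum, use
$\min\{u-m,0\}$ with $m<\min_{\partial B}u$ in the same way.
\end{proof}

\begin{lemma}[Logarithmic Caccioppoli inequality]\label{lem:cacc}
If $B(x,2R)\sub\Om$, then
\[
 \int_{B(x,R)}|\nabla\log u|^n\lesssim K^n.
\]
\end{lemma}

\begin{proof}
Choose a non-negative $\eta\in C_c^\infty(B(x,2R))$ with $\eta=1$ on
$B(x,R)$ and $|\nabla\eta|\le2/R$. By \eqref{eq:pointwise} and
Lemma~\ref{lem:div} for $\varphi=\eta^nu^{1-n}$,
\begin{align*}
 \int\Bigl(\frac{\eta\rho}{u}\Bigr)^n
 &\le K\int\frac{\eta^n}{u^n}\,X\cdot\nabla u
 =\frac{nK}{n-1}\int\frac{\eta^{n-1}}{u^{n-1}}\,X\cdot\nabla\eta\\
 &\le2K\int\Bigl(\frac{\eta\rho}{u}\Bigr)^{n-1}|\nabla\eta|.
\end{align*}
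The first integral is finite, since $u$ is continuous and positive. So
H\"older's inequality bounds it by $(2K)^n\int|\nabla\eta|^n\lesssim K^n$.
It remains to note that $|\nabla\log u|\le\rho/u$.
\end{proof}

We also use the Sobolev inequality on the $(n-1)$-dimensional sphere
$\Sigma(t)=\partial B(x,t)$ with exponent $n>n-1$. It says that
\begin{equation}\label{eq:sobolev}
 \Bigl(\osc_{\Sigma(t)}h\Bigr)^n\lesssim
 t\int_{\Sigma(t)}|\nabla h|^n\,d\sigma
\end{equation}
for smooth functions $h$.\footnote{By scaling we may take $t=1$. In polar
coordinates $(\theta,\xi)\in[0,\pi]\times\St^{n-2}$ about a point $p$ of the
sphere, $d\sigma=(\sin\theta)^{n-2}\,d\theta\,d\xi$. Integration along
meridians shows that $h(p)$ differs from the mean of $h$ by at most
$C(n)\iint|\nabla h|\,d\theta\,d\xi$. Now apply H\"older's inequality and
use that $(\sin\theta)^{-(n-2)/(n-1)}$ is integrable on $(0,\pi)$.}

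\begin{lemma}[Harnack inequality]\label{lem:harnack}
There is a constant $\lambda=\lambda(n,K)>2$ such that
\[
 u(x)\le\tfrac32\,u(y)
 \quad\text{whenever $x\ne y$ and }B(x,\lambda|x-y|)\sub\Om.
\]
Moreover, if $\Om=\R^n$, then $g$ is constant.
\end{lemma}

\begin{proof}
Let $w=\log u$, and suppose that $0<r=|x-y|<R$ and $B(x,2R)\sub\Om$. By
Lemma~\ref{lem:max} we have $|w(x)-w(y)|\le\osc_{\Sigma(t)}w$ for
$r\le t\le R$. Therefore
\[
 |w(x)-w(y)|^n\log\frac Rr
 \le\int_r^R\Bigl(\osc_{\Sigma(t)}w\Bigr)^n\frac{dt}{t}
 \lesssim\int_{B(x,R)}|\nabla w|^n.
\]
For smooth functions the second inequality follows by integrating
\eqref{eq:sobolev}. It holds for $w$ because the mollifications of $w$
converge uniformly on $\overline B(x,R)$ and in $W^{1,n}(B(x,R))$. Now
Lemma~\ref{lem:cacc} gives a constant $C_0=C_0(n)>0$ with
\begin{equation}\label{eq:osc}
 |w(x)-w(y)|^n\log\frac Rr\le C_0K^n.
\end{equation}
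Define $\lambda$ by $(\log\frac32)^n\log\frac\lambda2=C_0K^n$. Taking
$R=\lambda r/2$, we obtain $|w(x)-w(y)|\le\log\frac32$, which proves the
first assertion.

If $\Om=\R^n$, we let $R\to\infty$ in \eqref{eq:osc} and find that $u$ is
constant. Then $\rho=0$ almost everywhere by \eqref{eq:pointwise}, and so
$g$ is constant.
\end{proof}

\section{Proof of the Rickman-Picard theorem}\label{sec:proof}

We start with the Packing Lemma.

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
The set $P=\bigcup_{i\ne j}E_i\times E_j\sub\R^n\times\R^n$ is closed and
non-empty. The continuous function
\[
 F(x,y)=|x|+2\lambda|x-y|
\]
tends to $\infty$ as $(x,y)\to\infty$, and so it attains its minimum on $P$
at some pair $(x,y)$. Since the sets are disjoint, $r=|x-y|>0$. By
\eqref{eq:near} we can choose $z_k\in E_k\cap B(x,\lambda r)$ for
$k=1,\dots,q$. If $k\ne l$, then $(z_k,z_l)\in P$, and hence
\[
 |x|+2\lambda r\le F(z_k,z_l)\le|x|+\lambda r+2\lambda|z_k-z_l|.
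\]
So $|z_k-z_l|\ge r/2$. The $q$ balls $B(z_k,r/4)$ are therefore pairwise
disjoint, and they lie in $B(x,\lambda r+r/4)$. Comparing volumes gives
$q\le(4\lambda+1)^n$.
\end{proof}

Now let $f\colon\R^n\to\St^n$ be a non-constant $K$-quasiregular map that
omits the distinct points $a_1,\dots,a_q$, where $q\ge2$. We measure
distances between points of $\St^n$ in $\R^{n+1}$, so they are at most $2$.
Fix $\delta>0$ with $|a_i-a_j|\ge2\delta$ for $i\ne j$, and then
$\eps\in(0,\delta)$ so small that
\begin{equation}\label{eq:eps}
 \log\frac{2\delta}{\eps^2}>\frac32\log\frac{4}{\delta\eps}.
\end{equation}
Any $\eps<\delta^5/16$ will do. The sets $E_1,\dots,E_q$ defined in
\eqref{eq:Ek} are closed and pairwise disjoint.

For $i\ne k$ there is a non-constant $K$-quasiregular map
$g_{ik}\colon\R^n\to\R^n$ with
\begin{equation}\label{eq:g}
 |g_{ik}|=\frac2\eps\cdot\frac{|f-a_k|}{|f-a_i|}.
\end{equation}
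Indeed, the inversion $\iota(p)=(p-a_i)/|p-a_i|^2$ maps
$\St^n\setminus\{a_i\}$ conformally onto a hyperplane $H\sub\R^{n+1}$, and
\[
 |\iota(p)-\iota(a_k)|=\frac{|p-a_k|}{|p-a_i|\,|a_k-a_i|}.
\]
Let $S\colon H\to\R^n$ be a similarity of ratio $2|a_k-a_i|/\eps$ that sends
$\iota(a_k)$ to $0$, chosen so that $S\circ\iota$ preserves orientation.
Since $f$ omits $a_i$, the map $g_{ik}=S\circ\iota\circ f$ is defined and
continuous on $\R^n$. It is $K$-quasiregular by the chain rule, and it
satisfies \eqref{eq:g}. In particular,
\begin{equation}\label{eq:big}
 |g_{ik}|>1\quad\text{on }\R^n\setminus E_k.
\end{equation}

\begin{lemma}[Near two sets means near all]\label{lem:two}
The sets $E_1,\dots,E_q$ are non-empty, and they satisfy \eqref{eq:near}
with the constant $\lambda=\lambda(n,K)$ of Lemma~\ref{lem:harnack}.
\end{lemma}

\begin{proof}
If $E_k$ were empty, then for $i\ne k$ the map $g_{ik}$ would be constant by
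\eqref{eq:big} and the last part of Lemma~\ref{lem:harnack}. So
$E_k\ne\emptyset$.

Let $x\in E_i$ and $y\in E_j$ with $i\ne j$, and suppose that
$\Om=B(x,\lambda|x-y|)$ does not meet $E_k$. Then $k\ne i$, and by
\eqref{eq:big} we can apply Lemma~\ref{lem:harnack} to $g=g_{ik}$ on $\Om$.
We have
\[
 |f(x)-a_i|\le\eps,\quad|f(x)-a_k|\ge\delta,\quad
 |f(y)-a_i|\ge\delta,\quad|f(y)-a_k|\le2.
\]
Together with \eqref{eq:g}, this gives
\[
 \log\frac{2\delta}{\eps^2}\le\log|g(x)|\le\frac32\log|g(y)|
 \le\frac32\log\frac{4}{\delta\eps},
\]
which contradicts \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ omits $q\ge2$ distinct points, then by Lemma~\ref{lem:two} the sets
$E_1,\dots,E_q$ satisfy the hypotheses of Lemma~\ref{lem:pack}. Hence
$q\le q_0:=(4\lambda(n,K)+1)^n$.
\end{proof}

\end{document}
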